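# Exact threshold for the double instability of a trapped dipolar Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the stability boundary of a trapped normal Bose gas with weak dipole-dipole interactions, with rigorous error bounds. The result holds in semiclassical Hartree and Hartree-Fock theory, for any harmonic trap and polarization direction. A double instability emerges from the ideal gas critical point if and only if a single shape factor is positive. For dipoles along the trap axis the threshold aspect ratio is exactly one, rather than about two as found numerically. A logarithmic term, obtained explicitly, sets the depth of the feature. Near threshold, exchange halves this depth.

**Introduction:** Dipolar Bose gases are now produced with magnetic atoms [1] and with polar molecules [2]. The dipole-dipole interaction (DDI) is partly attractive, so these gases can collapse. For condensates, the dependence of stability on trap geometry is well established [3].

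Bisset, Baillie and Blakie [4] computed the stability of the normal gas in semiclassical Hartree theory. For aspect ratios $\lambda\gtrsim2$ they found a *double instability*: at temperatures just below the ideal gas critical temperature $T_c^0$, the gas is stable only at intermediate dipole strength. Later calculations showed that the feature survives discrete trap levels [5] and, at $\lambda=10$, dipolar exchange [6]. These results for the trapped cloud are numerical and concern selected cylindrical traps.

Analytic work has mainly addressed the condensation temperature. Its first-order dipolar shift was derived by Glaum *et al.* [7] and has been measured [8]. Rigorous results exist for regular repulsive interactions [9]. They do not locate the stability boundary of a purely dipolar gas, which becomes unstable before it saturates. Near that boundary the DDI is not a small perturbation at the trap center, however weak it is.

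In this paper we control that central region in both Hartree and full Hartree-Fock theory. We bound the particle number of every stable state and construct stable states that reach the bound, up to an error quadratic in the dipole strength. This proves that the double instability exists, fixes its threshold, and extends it to triaxial traps and tilted dipoles.

**Formalism:** We consider $N$ bosons in a harmonic trap with frequencies $\omega_1,\omega_2,\omega_3$ and geometric mean $\omega$. The dipoles point along a unit vector $\mathbf e$ and interact through $C_{\rm dd}(1-3\cos^2\theta)/4\pi|\mathbf x|^3$. Contact interactions are deferred to the Discussion.

Energies are in units of $k_BT$ and densities in units of $\lambda_{\rm dB}^{-3}$, with $\lambda_{\rm dB}$ the thermal wavelength. Coordinates are scaled so that the trap and kinetic energies are $r^2=|\mathbf x|^2$ and $k^2$. The symbols $d\mathbf x$ and $d\mathbf k$ denote $d^3x/\pi^{3/2}$ and $d^3k/\pi^{3/2}$. The parameters are

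$$
\mathcal N=N\Big(\frac{\hbar\omega}{k_BT}\Big)^3=\zeta(3)\Big(\frac{T_c^0}{T}\Big)^3,\qquad c=\frac{C_{\rm dd}}{k_BT\lambda_{\rm dB}^3}.
$$

With $b(\epsilon)=1/(e^\epsilon-1)$, the meanfield equations [4,6] for the Wigner function are

$$
\begin{gathered}
W=b(\epsilon),\qquad \epsilon=k^2-h(\mathbf x)+\eta c\,\Sigma(\mathbf x,\mathbf k),\qquad h=\mu-r^2-c\,\Phi,\\
\Phi=Mn,\qquad \Sigma=u*W=\int u(\mathbf k-\mathbf k')W(\mathbf x,\mathbf k')\,d\mathbf k',
\end{gathered}\tag{1}
$$

where $n=\int W d\mathbf k$ and $\mathcal N=\int n\,d\mathbf x$. Here $\eta=0$ gives Hartree theory and $\eta=1$ gives Hartree-Fock theory. The function $u(\mathbf k)=(\mathbf e\cdot\hat{\mathbf k})^2-\frac13$ is the DDI in momentum space, and $M$ is the Fourier multiplier $M(\mathbf q)=u(\omega_1q_1,\omega_2q_2,\omega_3q_3)$. An *equilibrium* is a solution with $\epsilon>0$ and $n\in L^1\cap L^2$. We assume no symmetry or smoothness.

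An equilibrium is *stable* if, at almost every $\mathbf x$ and for all perturbations $f(\mathbf k)$,

$$
Q_{\mathbf x}[f]=\int\frac{f^2\,d\mathbf k}{W(1+W)}+c\iint\Big[\eta\,u(\mathbf k-\mathbf k')-\tfrac13\Big]f(\mathbf k)f(\mathbf k')\,d\mathbf k\,d\mathbf k'\ge0. \tag{2}
$$

The second variation of the total free energy is $\int Q_{\mathbf x}d\mathbf x+c\int\delta n\,(M+\frac13)\delta n\,d\mathbf x$. Its last term is nonnegative, and it disappears for rapid modulations along a direction where $M=-\frac13$. Thus (2) is the usual condition of metastability.

Let $\zeta_\alpha(z)=\sum_{j\ge1}z^j/j^\alpha$, $\rho(t)=\zeta_{3/2}(e^{-t})$ and $\chi(t)=-\rho'(t)$. For $\eta=0$, condition (2) reads $c\chi(-h)\le3$, the criterion of Ref. [4]. For $\eta=1$, the compressibility used in Ref. [6] is obtained by inverting $Q_{\mathbf x}$.

To describe the geometry we expand $M=s+\sum_{l=2,4,\dots}M_l$ on the unit sphere, with $M_l$ a spherical harmonic of degree $l$. The mean $s$ is the *shape factor*. For a cylindrical trap with $\lambda=\omega_z/\omega_\rho$ and dipoles at angle $\psi$ to its axis,

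$$
s=\left[\int_0^1\frac{\lambda^2p^2\,dp}{1+(\lambda^2-1)p^2}-\frac13\right]\frac{3\cos^2\psi-1}{2}. \tag{3}
$$

The bracket has the sign of $\lambda-1$, and is $\frac4{15}(\lambda-1)$ to first order.

**Results:** The boundary is governed by three positive constants,

$$
\Lambda=\zeta(\tfrac32)\zeta(2)-\sum_{i,j\ge1}\frac{1}{i^{1/2}j^{3/2}(i+j)^{3/2}}\approx3.089,
$$

$$
A_D=\frac1\pi\sum_{l=2,4,\dots}\frac{\Gamma(\frac{l+3}2)\Gamma(\frac{l-1}2)}{\Gamma(\frac l2)\Gamma(\frac l2+2)}\int M_l^2\,d\Omega,\qquad A_E=\frac{2\pi}{15}.
$$

In a spherical trap $A_D=A_E$. We define

$$
\mathcal N_*(c)=\zeta(3)+\Lambda s\,c-\zeta(2)\,(A_D+\eta A_E)\,c^2\ln(1/c). \tag{4}
$$

**Theorem.** *For $\eta=0$ and $\eta=1$ there are constants $c_0,K>0$, uniform when the trap frequency ratios lie in a compact set, such that:*

*(a) For $0<c\le c_0$, every stable equilibrium has $\mathcal N\le\mathcal N_*(c)+Kc^2$.*

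*(b) For $0<c\le c_0$, a stable equilibrium exists for every $0<\mathcal N\le\mathcal N_*(c)-Kc^2$.*

*(c) For $c\ge2$, every stable equilibrium has $\mathcal N\le K(\ln c)^7/c$.*

**Corollary.** *Fix $N$, and take $c_0$ sufficiently small.*

*(i) If $s>0$, then at every $T$ in an interval just below $T_c^0$ the gas is unstable for small $C_{\rm dd}$, stable for a range of intermediate $C_{\rm dd}$, and unstable for large $C_{\rm dd}$.*

*(ii) If $s\le0$, there is no stable equilibrium with $T\le T_c^0$ and $0<c\le c_0$.*

*(iii) For $\psi=0$ and $\lambda\to1^+$, the lowest stable temperature with $c\le c_0$ obeys*

$$
1-\frac{T_{\min}}{T_c^0}\sim\frac{0.068\ldots}{1+\eta}\;\frac{(\lambda-1)^2}{\ln[1/(\lambda-1)]}. \tag{5}
$$

The linear term in (4) coincides with the shift of Ref. [7]. The reason is that instability sets in only when the local energy gap has fallen to order $c^2$. The logarithms arise because the nearly saturated gas has a density cusp at the trap center and a $1/k^2$ momentum peak, and the DDI distorts both.

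We now give the proof. Constants implied by $\lesssim$ and $O(\cdot)$ do not depend on $c$ or on the equilibrium, and $B_r$ is the ball of radius $r$ about the origin. Steps 1 and 3–5 take $c$ small. We use the abbreviations

$$
\ell(t)=\tfrac12\ln(1+1/t),\qquad X(t)=t^{-1/2}e^{-t/4}.
$$

*1. Two logarithmic integrals.* Let $G$ be smooth and even, with $|G|+r|\nabla G|\lesssim\min(r^2,1)$. For $\gamma\ge0$ the sum $G_\gamma(\mathbf x)=\sum_{j\ge1}j^{-3/2}e^{-j\gamma}G(\sqrt j\,\mathbf x)$ satisfies

$$
|G_\gamma|\lesssim\min(r,1),\qquad G_\gamma=\int_0^\infty j^{-3/2}G(\sqrt j\,\mathbf x)\,dj+O(\sqrt\gamma+r^2). \tag{6}
$$

Indeed, dropping $e^{-j\gamma}$ costs $O(\sqrt\gamma)$. Replacing the sum by an integral then costs $O(r^2)$, since the derivative of the summand is $\lesssim j^{-5/2}\min(jr^2,1)$.

Expanding the Bose functions in Gaussians shows that

$$
\Psi_\gamma(\mathbf x)=M[\rho(\gamma+r^2)]-s\rho(\gamma),\qquad \Sigma_\gamma(\mathbf k)=u*b(k^2+\gamma)
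$$

are sums of this type. To evaluate the integral in (6) we use the standard Fourier pair [10], continued analytically in $a$:

$$
\int\frac{d^3q}{(2\pi)^3}\,e^{i\mathbf q\cdot\mathbf x}\,\frac{Y_l(\hat{\mathbf q})}{q^{a}}=\frac{i^l\,\Gamma(\frac{l+3-a}2)}{2^a\pi^{3/2}\,\Gamma(\frac{l+a}2)}\,r^{a-3}\,Y_l(\hat{\mathbf x}).
$$

The case $a=0$ shows that $M-s$ is principal-value convolution with an even kernel $U$ of zero angular mean. For $\Psi_\gamma$ the Gaussians integrate to $16\pi^{3/2}q^{-4}$, so $a=4$ applies. For $\Sigma_\gamma$ they integrate to $k^{-2}$; we multiply the transforms with $a=0$ and $a=2$, and invert using $a=-1$. With $M_0=s$, the results are

$$
\begin{aligned}
U&=\frac1{\pi^{3/2}r^3}\sum_{l\ge2}i^l\frac{\Gamma(\frac{l+3}2)}{\Gamma(\frac l2)}M_l(\hat{\mathbf x}),\\
\Psi_\gamma&=r\sum_{l\ge0}i^l\frac{\Gamma(\frac{l-1}2)}{\Gamma(\frac l2+2)}M_l(\hat{\mathbf x})+O(\sqrt\gamma+r^2),\\
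\Sigma_\gamma&=\tfrac38\pi^{3/2}\,k\,u(\mathbf k)+O(\sqrt\gamma+k^2).
\end{aligned}
$$

For $\sqrt\gamma<r<1$ we have $\chi(\gamma+r^2)=(\sqrt\pi/r)[1+O(r+\gamma/r^2)]$. In the same range of $k$, $b'(k^2+\gamma)=-k^{-4}[1+O(k^2+\gamma/k^2)]$. Other radii contribute $O(1)$ below, by the first bound in (6). Hence, for $r_0^2\le\gamma$ and any fixed $K_1>0$,

$$
\int_{r>r_0}U\,\chi(\gamma+r^2)\,\Psi_\gamma\,d^3x=A_D\,\ell(\gamma)+O(1), \tag{7}
$$

$$
\int_{k^2+\tau>K_1c^2}u\,b'(k^2+\tau)\,\Sigma_\tau\,d\mathbf k=-A_E\,\ell(\tau+c^2)+O(1). \tag{8}
$$

In (8) we used $\frac38\int u^2d\Omega=2\pi/15$.

*2. Stability limits the occupation of low momenta.* Take $\eta=1$, any $c>0$, and a point $\mathbf x$ where (2) holds. Let $n_\kappa=\int_{B_\kappa}Wd\mathbf k$ and $V_\kappa=\int_{B_\kappa}d\mathbf k$. Let $\Delta_\kappa$ be the oscillation over $B_\kappa$ of the exchange field $u*(W1_{k>\kappa})$ produced by the remaining particles. We claim that

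$$
c\,n_\kappa\le12\ln(1+V_\kappa/n_\kappa)+6c\,\Delta_\kappa. \tag{9}
$$

Let $\nu$ be the probability measure $W1_{B_\kappa}d\mathbf k/n_\kappa$, and let $I$ be the $\nu\times\nu$ average of $u(\mathbf k-\mathbf k')+\frac13$. Jensen's inequality, applied to the concave functions $W/(1+W)$ and $W\epsilon=W\ln(1+1/W)$, gives

$$
\Big\langle\frac1{1+W}\Big\rangle_\nu\le\ln(1+V_\kappa/n_\kappa),\qquad \langle\epsilon\rangle_\nu\le\ln(1+V_\kappa/n_\kappa).
$$

Choosing $f=W1_{B_\kappa}$ in (2) therefore yields

$$
c\,n_\kappa(\tfrac23-I)\le\ln(1+V_\kappa/n_\kappa).
$$

To bound $I$, consider the circle about the origin that is perpendicular to $\mathbf e$ and has radius $p=\langle k^2\rangle_\nu^{1/2}$. Writing $k'_e=\mathbf e\cdot\mathbf k'$, the mean of $u(\mathbf k-\mathbf k')+\frac13$ over $\mathbf k$ on this circle is

$$
\frac{k_e'^2}{\sqrt{(k'^2-p^2)^2+4p^2k_e'^2}}\le\frac{|k'_e|}{2p}.
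$$

Its $\nu$ average is at most $\frac12$. The circle and $\nu$ have the same mean kinetic energy, and $\epsilon>0$ on the circle. Comparing the two means of $\epsilon$ gives

$$
c\,n_\kappa(I-\tfrac12)\le\langle\epsilon\rangle_\nu+c\Delta_\kappa.
$$

Adding the two inequalities that contain $I$ proves (9).

*3. The local equation of state.* Put $\tau=\epsilon(\mathbf x,\mathbf 0)$ and $t=\tau+c^2$. We show that every stable equilibrium satisfies

$$
-h=t+\eta A_Ec^2\ell(t)+O(c^2),\qquad n=\rho(t)+O\big(c^2X(t)\big). \tag{10}
$$

For $\eta=0$ this follows directly from $\tau=-h$ and $n=\rho(\tau)$. For $\eta=1$, write

$$
E=k^2+\tau,\qquad S=\Sigma(\mathbf k)-\Sigma(\mathbf 0),\qquad D=W-b(E),
$$

so that $\epsilon=E+cS$. Since $|u(\mathbf k-\mathbf k')-u(\mathbf k')|\lesssim\min(1,k/k')$,

$$
|S-\Sigma_\tau|\lesssim\int|D(\mathbf k')|\min(1,k/k')\,d\mathbf k'. \tag{11}
$$

We first show that the nonperturbative region has radius $O(c)$. Define the bounded continuous function

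$$
a(\kappa)=\int_{B_\kappa}|D|\,d\mathbf k+\sup_{\kappa'\ge\kappa}\int_{\kappa'<k<2\kappa'}|D|\,d\mathbf k .
$$

For a large constant $L$, let $\kappa$ be the smallest number with $\kappa\ge Lc$ and $\kappa^2\ge Lc\,a(\kappa)$. By (6) and (11),

$$
|S|\lesssim k+a(\kappa)[1+\ln_+(k/\kappa)].
$$

Thus $c|S|\lesssim k^2/L$ for $k\ge\kappa$, and we fix $L$ so that $c|S|\le k^2/2$ there. In this region $|D|\lesssim c|S|/k^4$, so every shell integral in $a(\kappa)$ is $\lesssim c+c\,a(\kappa)/\kappa\lesssim\kappa$.

These shell bounds, together with (6) and $\int_{B_\kappa}b(E)d\mathbf k\lesssim\kappa$, give $\Delta_\kappa\lesssim\kappa$. Using $\ln(1+x)\le x$ in (9), we obtain $n_\kappa\lesssim\kappa+(\kappa^3/c)^{1/2}$. Hence $a(\kappa)\lesssim(\kappa^3/c)^{1/2}$.

By minimality, either $\kappa=Lc$ or $\kappa^2=Lc\,a(\kappa)\lesssim(c\kappa^3)^{1/2}$. In both cases

$$
\kappa\lesssim c,\qquad a(\kappa)\lesssim c,\qquad |S|\lesssim c+k .
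$$

Now choose $K_1$ so that $c|S|\le E/2$ whenever $E>K_1c^2$. The ball $E\le K_1c^2$ is empty unless $t\lesssim c^2$, and it contributes $O(c)$ to $\int|D|\,d\mathbf k$. Outside it, $|D|\lesssim cE^{-3/2}$ and $E$ is comparable to $k^2+t$. Equation (11) then improves to $S=\Sigma_\tau+O(c[1+\ln_+(k/\sqrt t)])$. Taylor's formula gives, outside the ball,

$$
D=c\,b'(E)\Sigma_\tau+O\Big(c^2[1+\ln_+(k/\sqrt t)]\,E^{-2}e^{-E/4}\Big).
$$

The remainder and the excluded ball each integrate to $O(c^2X(t))$, which is $O(c)$.

The first term has zero angular mean, because $\Sigma_\tau$ is $u(\mathbf k)$ times a radial function. Together with $\rho(\tau)=\rho(t)+O(c^2X(t))$, this proves the formula for $n$. By (8), $\Sigma(\mathbf 0)=\int uD\,d\mathbf k=-A_Ec\,\ell(t)+O(c)$. Since $-h=\tau-c\Sigma(\mathbf 0)$, Eq. (10) follows.

*4. The trapped cloud.* Let $\langle f\rangle_r$ and $|f|_r$ be the mean and root mean square of $f$ on $B_r$, and put $F(r)=\sup_{r'\ge r}|f|_{r'}$. For $f\in L^2$,

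$$
\big|Mf-\langle Mf\rangle_r\big|_r\lesssim F(r),\qquad \langle Mf\rangle_r=\int_{|\mathbf x|>r}Uf\,d^3x+O(F(r)). \tag{12}
$$

To see this, split $f$ at radius $2r$. Use the $L^2$ boundedness of $M$ for the inner part, and $|U(\mathbf x-\mathbf x')-U(\mathbf x')|\lesssim r/r'^4$ for the outer part.

Take a stable equilibrium, with $t(\mathbf x)\ge c^2$ as in Step 3. Let $r_0=Lc$ with a new large constant $L$, and let an overbar denote the mean on $B_{r_0}$. Define

$$
\gamma=r_0^2+\bar t,\qquad t_0=\gamma+r^2,\qquad y=t-t_0,\qquad v=|y|/\sqrt{t_0},\qquad \delta=n-\rho(t_0).
$$

With $w=[t_0(1+t_0)]^{-1/2}$, Eq. (10) implies

$$
|\delta|\lesssim c^2X(t_0/2)+w|y|,\qquad |\delta+\chi(t_0)y|\lesssim c^2X(t_0/2)+wy^2/t_0. \tag{13}
$$

For $|y|\le t_0/2$ these are Taylor estimates. For $|y|>t_0/2$ they follow from $|\rho(t)-\rho(t_0)|\lesssim\min(1,|y|^{1/2})$ and $c^2X(t)\le c\lesssim wt_0$. In particular, $|\delta|\lesssim c+v$.

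Insert $h=\mu-r^2-c\Phi$ in (10) and subtract the mean on $B_{r_0}$. Since $|\ell(t)-\ell(t_0)|\le|y|/(2\sqrt{t\,t_0})\le v/2c$,

$$
y=c(\Phi-\bar\Phi)+\eta A_Ec^2[\ell(\gamma)-\ell(t_0)]+O(r_0^2+cv+c\bar v), \tag{14}
$$

where $\Phi=s\rho(\gamma)+\Psi_\gamma+M\delta$.

Let $v_*=\sup_{r\ge r_0}|v|_r$, which is finite by (10) because $\Phi\in L^2$. Put $z=y-c\Psi_\gamma$ and $\vartheta=1+\ln_+(r/r_0)$. Applying (12) on successive dyadic balls, and using (6) and (14), gives

$$
|z|_r\lesssim(r_0^2+cv_*)\,\vartheta\qquad(r\ge r_0).
$$

Also $v\lesssim c+|z|/\sqrt{r_0^2+r^2}$. Summing over dyadic shells yields $v_*\lesssim r_0+v_*/L$, with a constant independent of $L$. We fix $L$ large enough to absorb the last term. Then, for $r\ge r_0$,

$$
v_*\lesssim c,\qquad |z|_r\lesssim c^2\vartheta,\qquad |y|_r\lesssim c\min(r,1)+c^2\vartheta. \tag{15}
$$

We next evaluate $\bar\Phi$ from the second formula in (12), replacing $\delta$ by $-c\chi(t_0)\Psi_\gamma$. By (13) and (15), the error from the dyadic shell of radius $r$ is $O(c^2\vartheta/r)$. These errors sum to $O(c)$, so (7) gives

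$$
\bar\Phi=s\rho(\gamma)-A_Dc\,\ell(\gamma)+O(c). \tag{16}
$$

The same shell estimates give $\|\delta\|_2\lesssim c$ and $\int wy^2t_0^{-1}d\mathbf x\lesssim c^2$. Integrating (13), we obtain

$$
\mathcal N=\zeta_3(e^{-\gamma})-\int\chi(t_0)\,y\,d\mathbf x+O(c^2).
$$

We insert (14) and (16) and use the following facts:

- $\int\chi(t_0)d\mathbf x=\zeta_2(e^{-\gamma})$.
- Between two radial functions, $M$ acts as its angular mean $s$.
- $|\int\chi(t_0)M\delta\,d\mathbf x|\lesssim\|\chi(t_0)\|_2\|\delta\|_2\lesssim c$.
- $\int\chi(t_0)\ell(t_0)d\mathbf x\lesssim1$ and $\int\chi(t_0)v\,d\mathbf x\lesssim c$.

The result is

$$
\mathcal N=\zeta_3(e^{-\gamma})+sc\,\Lambda(\gamma)-(A_D+\eta A_E)\,c^2\ell(\gamma)\,\zeta_2(e^{-\gamma})+O(c^2), \tag{17}
$$

where $\Lambda(\gamma)=\int\chi(t_0)[\rho(\gamma)-\rho(t_0)]d\mathbf x$ and $\Lambda(0)=\Lambda$.

Let $\sigma=\min(\sqrt\gamma,1)$. Then $\Lambda(\gamma)=\Lambda+O(\sigma)$. Because $\gamma\ge c^2$, we also have $\ell(\gamma)\zeta_2(e^{-\gamma})=\zeta(2)\ln(1/c)+O(1+\sigma/c)$. Therefore

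$$
\mathcal N=\mathcal N_*(c)-\big[\zeta(3)-\zeta_3(e^{-\gamma})\big]+O(c^2+c\sigma). \tag{18}
$$

The bracket lies between two positive multiples of $\sigma^2$, which proves (a). Equation (18) also shows that $\mathcal N=\mathcal N_*+O(c^2)$ whenever $\gamma\lesssim c^2$.

*5. Construction of stable equilibria.* We first solve the local problem for a prescribed gap $\tau\ge K_2c^2$. Consider the map

$$
S\mapsto(u*W)(\mathbf k)-(u*W)(\mathbf 0),\qquad W=b(E+\eta cS),
$$

on bounded continuous functions with $|S|\le K_3\sqrt E$. For large $K_2$ we have $c|S|\le E/2$. By (11), the image is $\lesssim(1+K_3K_2^{-1/2})\sqrt E$. The Lipschitz constant in the supremum norm is $\lesssim c\int E^{-2}d\mathbf k\lesssim K_2^{-1/2}$. Choosing first $K_3$ and then $K_2$ large makes the map a contraction of this set.

The fixed point is continuously differentiable in $\tau$, with $\|\partial_\tau S\|_\infty\lesssim\tau^{-1/2}$. Enlarging $K_2$ if necessary, both $\partial_\tau\epsilon$ and $-dh/d\tau$ lie in $[\frac12,\frac32]$. It follows that $0<-dn/d\tau\lesssim X(\tau)$.

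These local solutions are stable. The kernel in (2) has modulus at most $\frac23$, and $c\int W(1+W)d\mathbf k\lesssim K_2^{-1/2}$. The Cauchy-Schwarz inequality then gives $Q_{\mathbf x}>0$.

Let $h_0$ be the value of $h$ at $\tau=K_2c^2$, and put $\xi=h_0-h\ge0$. We have obtained a strictly decreasing function $n=R(\xi)$ with

$$
R\lesssim e^{-\xi/6},\qquad |R'|\lesssim\xi^{-1/2}e^{-\xi/6},\qquad \tau\lesssim c^2+\xi .
$$

For the trapped problem, define $\|f\|_*=\|f\|_4+\sup_{r>0}\langle|f|^4\rangle_r^{1/4}$. Let $\mathcal C$ be the set of even functions with

$$
0\le n\le K_4e^{-r^2/12},\qquad \|\nabla n\|_*\le K_5 .
$$

This set is convex and compact in the supremum norm.

The Calderón-Zygmund theorem [10] states that $M$ is bounded on $L^4$, so (12) also holds with fourth powers. The function $\nabla\Phi=M\nabla n$ is odd and has zero mean on every $B_r$. Hence $\|\nabla\Phi\|_*\lesssim K_5$, and Morrey's inequality [11] gives $|\Phi(\mathbf x)-\Phi(\mathbf 0)|\lesssim K_5r$.

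For $\xi_0\ge K_6c^2$, with $K_6$ large compared with $K_5^2$, we therefore have

$$
\xi(\mathbf x):=\xi_0+r^2+c[\Phi(\mathbf x)-\Phi(\mathbf 0)]\ge\tfrac12(\xi_0+r^2).
$$

This implies $\|\nabla R(\xi)\|_*\lesssim1+K_5K_6^{-1/2}$. Choosing $K_4$, $K_5$ and $K_6$ in that order ensures $R(\xi)\in\mathcal C$.

Given a target $\mathcal N$, choose the unique $\xi_0\ge K_6c^2$ for which $\int R(\xi)d\mathbf x=\mathcal N$. If none exists, take $\xi_0=K_6c^2$. The resulting map $n\mapsto R(\xi)$ is continuous on $\mathcal C$, because $L^2$ convergence of $\Phi$ and the gradient bound imply uniform convergence. Schauder's theorem [11] provides a fixed point. It is a stable equilibrium, with $\mu=h_0-\xi_0+c\Phi(\mathbf 0)$.

If this equilibrium misses the target, then $\xi_0=K_6c^2$ and its particle number is below $\mathcal N$. But then $t\lesssim c^2$ on $B_{r_0}$, so by (18) its particle number is $\mathcal N_*+O(c^2)$. This is impossible if $\mathcal N\le\mathcal N_*-Kc^2$ with $K$ large, which proves (b).

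*6. Strong dipoles.* Let $c\ge2$. We first show that stability implies $n\le n_*:=K_7(\ln c)/c$ for some constant $K_7$. For $\eta=0$ this follows from $cn\le c\chi\le3$.

For $\eta=1$, suppose $n\ge1/c$. Since $|S|\le n$, we have $\epsilon>k^2-cn$. Choose $\kappa^2=2cn+K_8\ln c$, with $K_8$ large enough that $n-n_\kappa\le n/14$. Then $\Delta_\kappa\le n/14$, and (9) gives $cn\lesssim\ln(1+c\kappa^3)$. Hence $cn\lesssim\ln c$.

Now put $Z=\mathcal N/n_*$, which we may assume is at least one, and $P=Z^{1/2}\ln c$. The $L^2$ boundedness of $M$ gives $c\|\Phi\|_2\lesssim P$. From $\epsilon(\mathbf x,\mathbf 0)>0$ we have $h\le cn_*$, and averaging over $B_1$ bounds $\mu$ above by a multiple of $P$.

Let $r_1^2$ be a large multiple of $P$. By Chebyshev's inequality, the points with $r>r_1$ and $c|\Phi|>r^2/4$ occupy a volume $\lesssim P^2/r_1^4\lesssim1$. At all other points with $r>r_1$ we have $\epsilon\ge k^2+r^2/2$, and together they contribute $O(1/c)$ to $\mathcal N$. Thus

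$$
Z\lesssim r_1^3+1\lesssim Z^{3/4}(\ln c)^{3/2}.
$$

This gives $Z\lesssim(\ln c)^6$ and proves (c).

*7. Proof of the Corollary.* At fixed $N$ and $T$, the number $\mathcal N$ is fixed and $c\propto C_{\rm dd}$. The condition $T<T_c^0$ means $\mathcal N>\zeta(3)$.

If $s>0$, choose $c_1\le c_0$ with $\mathcal N_*(c_1)-Kc_1^2>\zeta(3)$. For $\mathcal N$ strictly between these two values, (a) excludes small $c$, (b) gives stability near $c_1$, and (c) excludes large $c$. This proves (i).

If $s\le0$, then $\mathcal N_*+Kc^2<\zeta(3)$ for small $c$, because $A_D>0$. This proves (ii).

As $s\to0^+$, the maxima of $\mathcal N_*\pm Kc^2-\zeta(3)$ over $c\le c_0$ are both asymptotic to

$$
\frac{\Lambda^2s^2}{4\zeta(2)(A_D+\eta A_E)\ln(1/s)} .
$$

Divide by $3\zeta(3)$, and insert $s\sim\frac4{15}(\lambda-1)$ and $A_D\to2\pi/15$. This gives (5), with prefactor $2\Lambda^2/[45\pi\zeta(2)\zeta(3)]$. ∎

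**Discussion:** For dipoles along the trap axis, Eq. (3) shows that every oblate trap has a double instability. The small depth (5) probably explains why it was seen only for $\lambda\gtrsim2$ in Ref. [4]. Exchange leaves the threshold and the initial slope of the boundary unchanged, but asymptotically halves the depth. This agrees in direction with the reduction found numerically in Ref. [6].

Oblateness is not essential. A prolate trap has $s>0$ once the dipoles are tilted beyond the magic angle $\arccos(1/\sqrt3)$. More generally, any nonspherical trap has $s>0$ when the dipoles lie along its tightest axis.

A contact interaction $g$ can be included at a fixed ratio $\hat g=2g/C_{\rm dd}<\frac16$. It adds $\hat g$ to $M$ and to the kernel in (2), and the margin $\frac23-\frac12$ in Step 2 becomes $\frac16-\hat g$. Only constants change in the proof, so the Theorem holds with $s$ replaced by $s+\hat g$.

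In the units of Ref. [4], $c\approx0.062\,(C_{\rm dd}/C_0)(T/T_c^0)^{1/2}$. The parameters quoted there give $c\approx0.009$ for $^{52}$Cr and $c\approx3.7$ for KRb at its maximal dipole moment. The expansion (4) is therefore relevant to magnetic atoms with reduced contact interactions and to weakly polarized molecules.

The results have three limitations. First, we have not evaluated $c_0$ or $K$, and the corrections to (5) decay only logarithmically. Second, part (ii) does not exclude a detached stable region at intermediate coupling, although none was reported in Refs. [4,6]. Third, these are theorems about the semiclassical meanfield equations. Discrete levels shift the boundary at finite $N$ [5]. Correlations produce a second-order logarithm for contact interactions [12], and we expect them to modify the logarithmic coefficient here but not the linear term.

**Conclusions:** We have determined the weak-coupling stability boundary of a normal dipolar Bose gas in an arbitrary harmonic trap, with and without exchange, through order $c^2\ln(1/c)$. The double instability emerges from the ideal gas critical point exactly when the shape factor is positive, and its depth near threshold is given by Eq. (5).

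The key step is inequality (9). It uses stability itself to confine the nonperturbative part of the momentum distribution to a ball of radius $O(c)$. Natural extensions are (i) the boundary at intermediate coupling, (ii) stronger contact repulsion, and (iii) the effect of correlations on the logarithmic term.

**References**

[1] L. Chomaz *et al.*, Rep. Prog. Phys. **86**, 026401 (2023).

[2] N. Bigagli *et al.*, Nature **631**, 289 (2024).

[3] S. Ronen, D. C. E. Bortolotti, and J. L. Bohn, Phys. Rev. Lett. **98**, 030406 (2007); T. Koch *et al.*, Nat. Phys. **4**, 218 (2008).

[4] R. N. Bisset, D. Baillie, and P. B. Blakie, Phys. Rev. A **83**, 061602(R) (2011).

[5] R. N. Bisset, D. Baillie, and P. B. Blakie, Phys. Rev. A **86**, 033609 (2012).

[6] D. Baillie, R. N. Bisset, and P. B. Blakie, Phys. Rev. A **91**, 013613 (2015); arXiv:1411.3817.

[7] K. Glaum, A. Pelster, H. Kleinert, and T. Pfau, Phys. Rev. Lett. **98**, 080407 (2007); K. Glaum and A. Pelster, Phys. Rev. A **76**, 023604 (2007).

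[8] M. Krstajić *et al.*, arXiv:2501.16318.

[9] A. Deuchert and R. Seiringer, arXiv:2009.00992.

[10] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions* (Princeton University Press, 1970), Chaps. II and III.

[11] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order* (Springer, 2001), Chaps. 7 and 11.

[12] P. Arnold and B. Tomášik, Phys. Rev. A **64**, 053609 (2001).
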